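\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{prop}[theorem]{\textsc{Proposition}}
\newtheorem{cor}[theorem]{\textsc{Corollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\textsc{Definition}}
\newtheorem{remark}[theorem]{\textsc{Remark}}
\newtheorem{exms}[theorem]{\textsc{Examples}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\normalfont(\theenumi)}}

\newcommand{\dfn}[1]{{\bfseries\itshape #1\/}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ex}{_{\mathrm{ex}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Well-powered exact completions}
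\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Grothendieck toposes whose exact completion is
well-powered, that is, those in which every object has only a set of
weak subobjects. This settles, for all Grothendieck toposes, the
question of the size of Lawvere's proof-theoretic power set. The
answer consists of an infinitary G\"odel--Dummett law and a chain
condition on ordinary subobjects. We also determine when the
antichains of weak subobjects of each object are bounded in size. For
the toposes which satisfy the law but not the chain condition, that
property is equivalent to a large cardinal axiom. Finally, we show
that no realizability topos on a non-trivial partial combinatory
algebra has a well-powered exact completion.
\end{abstract}

\section{Introduction}

The exact completion $\E\ex$ of a category $\E$ with finite limits
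adds quotients of equivalence relations freely, see \cite{CM,CV}. Its
logic is that of propositions as types: a predicate on an object $X$
of $\E$ is an arbitrary arrow into $X$, and one predicate entails
another when it factors through it. The resulting order $\Psi(X)$ is
the order of weak subobjects of $X$, see \cite{Gr}, or the
proof-theoretic power set of $X$, see \cite{La}.

In \cite{MR} Maietti and Rosolini obtain $\E\ex$ as the exact
completion of the elementary existential doctrine $\Psi$, by the same
construction which produces a topos from a tripos. There is a
difference in size between the two cases. The fibres of a tripos are
sets, while for a large category $\E$ the order $\Psi(X)$ may be a
proper class, and then $\E\ex$ is not well-powered. The question of
which toposes have small proof-theoretic power sets goes back to
Lawvere \cite{La}, see also \cite{Me0}. Menni \cite{Me1,Me2} studied
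the stronger requirement that $\E\ex$ be a topos, which for presheaves
holds only over groupoids. Smallness holds more widely, and we know of
no earlier characterization of it.

In the present paper we give one for all Grothendieck toposes, with no
assumption on points or on the site. The doctrine $\Psi$ has small
fibres if and only if the topos is \emph{linear} and \emph{shallow}
(\ref{main}). The first condition says that every non-empty family of
subobjects has, locally, a largest member. The second is a point-free
form of the descending chain condition on irreducible closed sets. For
presheaves and for sheaves on a space the criterion becomes an
explicit condition on the category or on the space (\ref{presh},
\ref{space}).

The two conditions fail in different ways (\ref{width}). If the topos
is not linear, then a single object has arbitrarily large antichains
of weak subobjects. If it is linear but not shallow, then some
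$\Psi(X)$ contains a copy of the ordinals, and the antichains of each
$\Psi(X)$ are bounded in size exactly when there is a proper class of
$\omega$-Erd\H{o}s cardinals. The topos of trees is of this last kind.
We do not attempt a classification of elementary toposes, but we
settle the question of size for realizability toposes (\ref{real}).

Several ideas are borrowed from model theory and set theory.
Decomposing a structure along a well-founded tree of small
substructures is Shelah's method \cite{Sh90}, from which we also take
the words ``shallow'' and ``deep''. The closest precedent is the work
of Hart and Valeriote \cite{HV}, where linearity and an ascending
chain condition govern the number of non-isomorphic algebras in a
many-sorted unary variety. The link between labelled trees and
Erd\H{o}s cardinals is due to Shelah \cite{Sh82} and rests on an
argument of Silver \cite{Si}. The antichains of \ref{wide} adapt the
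rigid relations of \cite{VPH} and Shelah's black box \cite{Sh84}.

\section{The doctrine of weak subobjects}

We work in ZFC, and refer to \cite{Je} for set theory. Let $\E$ be a
category with finite limits. For arrows $p:Y\to X$ and $p':Y'\to X$
write $p\leq p'$ when $p=p'f$ for some $f$. The poset reflection of
that preorder is $\Psi(X)$. We say that $\Psi$ is \dfn{small} if, for
each $X$, there is a set of arrows representing all the elements of
$\Psi(X)$. We say that $\Psi$ is \dfn{narrow} if, for each $X$, there
is a bound on the cardinalities of the sets of pairwise incomparable
elements of $\Psi(X)$. Clearly small implies narrow.

\begin{remark}\label{wp}
The doctrine $\Psi$ is small if and only if $\E\ex$ is well-powered.
Indeed, $\Psi(X)$ is the poset of subobjects of $X$ in $\E\ex$, and
every object of $\E\ex$ is a regular quotient of an object of $\E$,
see \cite{CV,MR}. And pulling back along a regular epi is injective on
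subobjects.
\end{remark}

From now on, except in \ref{real}, $\E$ is a Grothendieck topos. So
each $\Sub(X)$ is a frame, whose implication we write $\imp$. For
subobjects $A\leq B\leq C$, say that $B$ is \dfn{dense over $A$ in
$C$} if every $W\leq C$ with $W\wedge B\leq A$ satisfies $W\leq A$.

\begin{definition}\label{cond}
A frame is
\begin{description}
\item[linear] if $\bigvee_i(A\imp A_i)=\top$ for every non-empty
family $(A_i)$ with join $A$;
\item[unibranch] if, for every $U$, the operator
$A\mapsto(A\imp U)\imp U$ preserves non-empty joins;
\item[shallow] if it contains no \dfn{deep chain}, by which we mean a
sequence $U_0<U_1\leq U_2\leq\cdots$ such that, for all $n\geq1$ and
all $W\leq U_n$,
\begin{equation}\label{step}
W\nleq U_{n-1}\quad\text{implies}\quad
U_{n+1}\nleq U_n\vee(W\imp U_{n-1}).
\end{equation}
\end{description}
The topos $\E$ is linear, unibranch or shallow if $\Sub(X)$ is such
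for every object $X$.
\end{definition}

\begin{remark}\label{linuni}
For families with two members, linearity is the G\"odel--Dummett law,
also known as the strong De~Morgan law, see \cite{Jo}. A linear frame
is unibranch, because every nucleus $j$ satisfies
$(A\imp A_i)\wedge jA\leq jA_i$. For the open sets of a space,
(\ref{step}) says that the closure of each non-empty open part of
$U_n\setminus U_{n-1}$ meets $U_{n+1}\setminus U_n$.
\end{remark}

We shall build objects by patching subobjects of a fixed object $B$.
Let $T$ be a set and let $e:T\times T\to\Sub(B)$ satisfy
$$e(s,t)=e(t,s),\qquad e(r,s)\wedge e(s,t)\leq e(r,t).$$
In the terms of \cite{MR}, $(T,e)$ is an object of the exact
completion of the doctrine $I\mapsto\Sub(B)^I$ on sets. The object
$\coprod_{s,t}e(s,t)$ is an equivalence relation on
$\coprod_te(t,t)$, and we call the quotient $Y_e\to B$ the
\dfn{patching} of $e$. It is covered by partial sections
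$\sigma_t:e(t,t)\to Y_e$, and $\sigma_s$ agrees with $\sigma_t$
exactly on $e(s,t)$. A function $h:T\to T'$ with
$e(s,t)\leq e'(hs,ht)$ induces an arrow $Y_e\to Y_{e'}$ over $B$.

The \dfn{matrix} of an arrow $f:Y_e\to Y_{e'}$ over $B$ assigns to
$t\in T$ and $t'\in T'$ the subobject
$\phi(t,t')\leq e(t,t)\wedge e'(t',t')$ on which $f\sigma_t$ agrees
with $\sigma_{t'}$. It satisfies
\begin{align}
&e(t,t)=\textstyle\bigvee_{t'}\phi(t,t'),\label{tot}\\
&e(s,t)\wedge\phi(s,s')\wedge\phi(t,t')\leq e'(s',t'),\label{fun}\\
&\phi(t,s')\wedge e'(s',t')\leq\phi(t,t').\label{ext}
\end{align}
If moreover $f$ commutes with the arrows to a third patching $Y_x$
induced by functions $h$ and $h'$, then
\begin{equation}\label{over}
\phi(t,t')\leq x(ht,h't').
\end{equation}

\section{Labelled trees}

A \dfn{tree} is a non-empty set of finite sequences closed under
initial segments. We write $\emptyset$ for the root, $|t|$ for the
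length of $t$, $t^-$ for its parent, and $s\wedge t$ for the longest
common initial segment of $s$ and $t$. For a set $\Lambda$, a
\dfn{$\Lambda$-tree} is a tree with a label $\ell(t)\in\Lambda$ on
each node other than the root. A \dfn{homomorphism} takes the root to
the root and children to children, and preserves labels. An
\dfn{antichain} is a family of $\Lambda$-trees with no homomorphism
between distinct members.

Let $D_\alpha$ be the tree of strictly decreasing sequences of
ordinals below $\alpha$, with a constant label. It is well-founded of
rank $\alpha$, and there is a homomorphism $D_\alpha\to D_\beta$ if
and only if $\alpha\leq\beta$.

\begin{prop}\label{few}
For a set $\Lambda$ and an ordinal $\theta$, there is only a set of
well-founded $\Lambda$-trees of rank at most $\theta$, up to the
existence of homomorphisms in both directions.
\end{prop}

\begin{proof}
Define $\tau(t)=\{(\ell(s),\tau(s))\mid s\text{ a child of }t\}$ by
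recursion. If $t$ has rank at most $\alpha$, then $\tau(t)$ belongs to
the set
$Q_\alpha=\mathcal{P}(\Lambda\times\bigcup_{\beta<\alpha}Q_\beta)$.
If $\tau$ takes the same value at the roots of two trees, a
homomorphism from either to the other which preserves $\tau$ can be
chosen level by level.
\end{proof}

Recall that $\kappa\to(\omega)^{<\omega}_\mu$ means that every
colouring of the finite subsets of $\kappa$ with $\mu$ colours has an
infinite homogeneous set, that is, one on whose finite subsets the
colour depends only on the cardinality. The existence of a proper
class of $\omega$-Erd\H{o}s cardinals is the statement
\begin{equation}\tag{E}
\text{for every cardinal $\mu$ there is a cardinal $\kappa$ such that }
\kappa\to(\omega)^{<\omega}_\mu.
\end{equation}
The following is a form of results in \cite{Sh82}. We include a proof
of the exact statement we need.

\begin{prop}\label{erdos}
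Statement {\rm(E)} holds if and only if, for every set $\Lambda$, the
antichains of $\Lambda$-trees are bounded in cardinality.
\end{prop}

\begin{proof}
Assume (E). For nodes $s$ and $t$ of two $\Lambda$-trees, define
$s\leq_\alpha t$ by recursion to mean that, for every $\beta<\alpha$
and every child $s'$ of $s$, there is a child $t'$ of $t$ with the
same label and $s'\leq_\beta t'$. These relations decrease with
$\alpha$, so they stabilize, and there is a homomorphism if they all
hold between the roots. If $s\nleq_\alpha t$ for some $\alpha$, let
$o(s,t)$ be the least such $\alpha$. In that case choose a child
$w(s,t)$ of $s$ such that $o(w(s,t),t')<o(s,t)$ for each child $t'$ of
$t$ with the same label as $w(s,t)$.

Take $\kappa\to(\omega)^{<\omega}_\mu$ with $\mu=|\Lambda|+\aleph_0$,
and suppose that $(T_i)_{i<\kappa}$ is an antichain. For
$i_0<\dots<i_n$ define a node $t(i_0,\dots,i_n)$ of $T_{i_0}$, when
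possible, by
$$t(i_0)=\emptyset,\qquad
t(i_0,\dots,i_{n+1})=
w\bigl(t(i_0,\dots,i_n),\,t(i_1,\dots,i_{n+1})\bigr).$$
Colour $\{i_0,\dots,i_n\}$ by the label of that node, using a further
colour if there is none. Let $i_0<i_1<\cdots$ be homogeneous, and put
$t^k_n=t(i_k,\dots,i_{k+n})$. The ordinal $o(t^k_0,t^{k+1}_0)$ is
defined for all $k$. Suppose $o(t^k_n,t^{k+1}_n)$ is defined for all
$k$. Then all the $t^k_{n+1}$ are defined, and they have the same
label, so $o(t^k_{n+1},t^{k+1}_{n+1})<o(t^k_n,t^{k+1}_n)$. That gives
an infinite decreasing sequence of ordinals.

Conversely, suppose (E) fails at $\mu$, which we may take infinite.
Given $\lambda>\mu$, choose a colouring
$c:[\lambda]^{<\omega}\to\mu$ with no infinite homogeneous set.
Consider $\lambda$ as a structure with its order, the restrictions of
$c$ to each arity, and constants for the ordinals below $\mu$. Let
$\Lambda$ consist of the complete types in finitely many variables of
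that language, and of a further label $*$. It does not depend on
$\lambda$. For $\alpha<\lambda$, take the tree of all finite sequences
in $\lambda$, label $(\beta_1,\dots,\beta_n)$ by the type of
$(\alpha,\beta_1,\dots,\beta_n)$, and identify its root with that of a
copy of $D_\alpha$ labelled by $*$. Call the result $T_\alpha$. We
show that these $\lambda$ trees form an antichain.

Let $h:T_\alpha\to T_\beta$ be a homomorphism with $\alpha\neq\beta$.
The label $*$ forces $\alpha<\beta$. Put $\beta_0=\alpha$,
$\beta_1=\beta$, and define $\beta_{n+1}$ recursively by
$h(\beta_1,\dots,\beta_n)=(\beta_2,\dots,\beta_{n+1})$. Then
$(\beta_0,\dots,\beta_n)$ and $(\beta_1,\dots,\beta_{n+1})$ have the
same type. The set $H$ of elements definable from the $\beta_n$ is an
elementary substructure, as $\lambda$ is well-ordered, and
$\beta_n\mapsto\beta_{n+1}$ extends to an elementary embedding
$j:H\to H$. Let $\gamma_0$ be the least element it moves and
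$\gamma_n=j^n(\gamma_0)$, an increasing sequence. Since $j$ fixes the
colours, for each increasing tuple $q$ of $\gamma_n$'s the structure
$H$ satisfies ``$c(p,q)=c(p,jq)$ for all increasing tuples $p$ below
$\gamma_0$'', where $p$ has any fixed length. Applying $j^m$ gives
$c(p,j^mq)=c(p,j^{m+1}q)$ for $p$ in $H$ below $\gamma_m$. So the
colour of an increasing tuple of $\gamma_n$'s is unchanged when a
final segment of it is shifted by one place. Hence
$\{\gamma_n\mid n<\omega\}$ is homogeneous, a contradiction.
\end{proof}

\section{Decomposing objects}

Fix a set of generators of $\E$, and call an object \dfn{small} if it
is a subquotient of a finite coproduct of generators. Up to
isomorphism there is only a set of small objects. Subobjects and
finite unions of small objects are small, and every object is the
union of its small subobjects.

\begin{definition}
A \dfn{decomposition} of an object $Y$ is a family $(M_t)_{t\in T}$ of
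small subobjects of $Y$, indexed by a tree, such that
$$M_\emptyset=0,\qquad M_s\wedge M_t=M_{s\wedge t},\qquad
\textstyle\bigvee_tM_t=Y.$$
\end{definition}

\begin{remark}\label{label}
A union of subobjects is obtained by gluing them along their
intersections, so $Y$ is the colimit of the diagram $(M_t)_{t\in T}$.
Fix representatives for the isomorphism classes of small objects. For
an object $X$, let $\Lambda_X$ be the set of pairs
$G'\rightarrowtail G\to X$ where $G'$ and $G$ are representatives.
Given $p:Y\to X$ and a decomposition of $Y$, identify each $M_t$ with
its representative by a chosen isomorphism, and label $t$ by
$M_{t^-}\rightarrowtail M_t\to X$. That makes $T$ a $\Lambda_X$-tree.
If $T'$ is obtained in the same way from $p':Y'\to X$, a homomorphism
$T\to T'$ is a morphism of diagrams over $X$ with identity components.
It induces an arrow between the colimits, so $p\leq p'$.
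\end{remark}

To bound the rank of a decomposition we assign ordinals to inclusions
of small objects. A \dfn{cell} is a proper inclusion $A<B$ with $B$
small. A \dfn{part} of it is a cell $A<B'$ with $B'\leq B$. A
\dfn{successor} of it is a cell $B<C$ such that $B$ is dense over $A$
in $C$. Define sets $\mathcal{R}_\alpha$ of isomorphism classes of
cells by recursion:
\begin{quote}
a cell is in $\mathcal{R}_\alpha$ if each of its successors has a part
in $\bigcup_{\beta<\alpha}\mathcal{R}_\beta$.
\end{quote}
These sets increase with $\alpha$ and there is only a set of cells up
to isomorphism. So we can fix an ordinal $\theta$ with
$\mathcal{R}_\theta=\bigcup_{\beta<\theta}\mathcal{R}_\beta$. A cell
is \dfn{ranked} if it is in $\mathcal{R}_\theta$, and its \dfn{rank}
is then the least $\alpha<\theta$ such that it is in
$\mathcal{R}_\alpha$.

\begin{prop}\label{ranked}
If $\E$ is shallow, then every cell has a ranked part.
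\end{prop}

\begin{proof}
Call a cell \emph{bad} if it has no ranked part. By the choice of
$\theta$, a cell which is not ranked has a bad successor. Say that a
proper inclusion $A<B$ of arbitrary objects is \emph{covered by bad
cells} if $B$ is the join of $A$ and of those $O\leq B$ for which
$O\wedge A<O$ is a bad cell. Given such an inclusion, we construct
another, $B<C$, such that
\begin{equation}\label{onestep}
C\nleq B\vee(W\imp A)\quad\text{whenever $W\leq B$ and $W\nleq A$.}
\end{equation}

Consider all the pairs $k=(O,O_k)$ where $O\leq B$, the cell
$O\wedge A<O$ is bad, and $O\wedge A<O_k$ is a part of it. That part
is not ranked, so we can choose a bad successor $O_k<C_k$ of it. Let
$C$ be the pushout of $\coprod_kO_k\rightarrowtail\coprod_kC_k$ along
$\coprod_kO_k\to B$. In a topos, a pushout of a mono is a mono and the
square is a pullback. So $B$ and each $C_k$ are subobjects of $C$,
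they cover it, and $B\wedge C_k=O_k$. Thus $B<C$ is covered by bad
cells.

Let $W\leq B$ with $W\nleq A$. There is a bad cell $O\wedge A<O$ with
$O\wedge W\nleq A$. Consider the pair $k$ with
$O_k=O\wedge(W\vee A)$. The subobject $V=C_k\wedge(W\imp A)$ satisfies
$V\wedge O_k\leq O\wedge A$, hence $V\leq O\wedge A$ by density.
Therefore $C_k\wedge(B\vee(W\imp A))=O_k\neq C_k$, which proves
(\ref{onestep}).

If there is a bad cell $U_0<U_1$, iterating the construction gives a
sequence of monos $U_0<U_1<U_2<\cdots$. By (\ref{onestep}) it is a
deep chain of subobjects of its colimit.
\end{proof}

\begin{theorem}\label{dec}
\begin{enumerate}
\item If $\E$ is unibranch and shallow, then every object has a
decomposition on a well-founded tree of rank at most $\theta$.
\item If $\E$ is linear, then every object has a decomposition.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\E$ is unibranch. Given $Y$, we construct level by
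level a tree $T$ and subobjects $M_t\leq Y_t\leq Y$ with $M_t$ small,
starting from $M_\emptyset=0$ and $Y_\emptyset=Y$. For
$t\neq\emptyset$ we require that $M_{t^-}<M_t$ be a cell, ranked in
case (i), and that $M_t$ be dense over $M_{t^-}$ in $Y_t$.

Suppose $t$ has been constructed, and consider the small $N$ with
$M_t<N\leq Y_t$. In case (ii) call all of them \emph{admissible}. In
case (i) call $N$ admissible if $M_t<N$ is ranked and, when
$t\neq\emptyset$, its rank is less than that of $M_{t^-}<M_t$. Every
$W$ with $M_t<W\leq Y_t$ contains an admissible subobject. Indeed, it
contains a small $N>M_t$. In case (i), if $t=\emptyset$, the cell
$M_t<N$ has a ranked part by \ref{ranked}. If $t\neq\emptyset$, it is
a successor of $M_{t^-}<M_t$, so it has a part of smaller rank.

By Zorn's lemma choose a maximal family of admissible subobjects any
two of which meet in $M_t$. Give $t$ one child $s$ for each member,
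and call that member $M_s$. If the family is empty, then $Y_t=M_t$.
Otherwise $\bigvee_sM_s$ is dense over $M_t$ in $Y_t$, by maximality.
Put
$$Y_s=(M_s\imp M_t)\imp M_t\quad\text{computed in $\Sub(Y_t)$.}$$
Then $M_s$ is dense over $M_t$ in $Y_s$. For distinct children $s$ and
$s'$ one has $Y_s\wedge Y_{s'}=M_t$, since a nucleus preserves meets.
And $\bigvee_sY_s=Y_t$, since $\Sub(Y_t)$ is unibranch.

That completes the construction. The $M_t$ increase and the $Y_t$
decrease along the tree, and $Y_s\wedge Y_t=M_{s\wedge t}$ when
neither of $s$ and $t$ extends the other. So
$M_s\wedge M_t=M_{s\wedge t}$ for all $s$ and $t$. It remains to see
that the $M_t$ cover $Y$.

In case (i) the ranks of the cells decrease along $T$, so $T$ is
well-founded of rank at most $\theta$. By well-founded induction,
each $Y_t$ is the join of the $M_r$ with $r$ extending $t$.

In case (ii) put $M^n=\bigvee_{|t|\leq n}M_t$ and $M=\bigvee_nM^n$.
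By induction $Y=M^n\vee\bigvee_{|t|=n}Y_t$, and $Y_t\wedge M^n=M_t$
when $|t|=n$. Suppose $W\wedge M^{n+1}\leq M^n$. For $|t|=n$ and each
child $s$ of $t$ we get $W\wedge M_s\leq M_t$, whence
$W\wedge Y_t\leq M_t$ by density. So $W\leq M^n$. This shows that
$(M\imp M^n)\leq M^n$ in $\Sub(Y)$, and linearity gives
$Y=\bigvee_n(M\imp M^n)\leq M$.
\end{proof}

\section{Large families of weak subobjects}

We now show that the failure of either condition produces many weak
subobjects. A deep chain allows one to reverse the passage from
objects to trees.

\begin{theorem}\label{deep}
If $\E$ is not shallow, then for every set $\Lambda$ there are an
object $X$ and arrows $p_T:Y_T\to X$, one for each $\Lambda$-tree $T$,
such that $p_T\leq p_{T'}$ if and only if there is a homomorphism
$T\to T'$.
\end{theorem}

\begin{proof}
Let $(U_n)$ be a deep chain in $\Sub(B)$. For a tree $T$ let $Y_T$ be
the patching of $e(s,t)=U_{|s\wedge t|}$, and put
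$X=Y_{\Lambda^{<\omega}}$. The arrow $p_T$ is induced by the function
which takes a node to the sequence of the labels of its non-empty
initial segments. A homomorphism $T\to T'$ induces an arrow over $X$.

Conversely, let $\phi$ be the matrix of an arrow $Y_T\to Y_{T'}$ over
$X$. Call $t\in T$ and $t'\in T'$ \emph{related} if both are roots, or
if they have the same length $n\geq1$ and $\phi(t,t')\nleq U_{n-1}$.
In the latter case they have the same label, by (\ref{over}). To
choose a homomorphism level by level, it is enough to show that, for
related $t$ and $t'$ of length $n$, each child $s$ of $t$ is related
to a child of $t'$.

By (\ref{tot}), $U_{n+1}=\bigvee_r\phi(s,r)$. If $n=0$, choose $r$
with $\phi(s,r)\nleq U_0$. If $n\geq1$, put $W=\phi(t,t')$ and use
(\ref{step}) to choose $r$ with
$\phi(s,r)\nleq U_n\vee(W\imp U_{n-1})$. In either case
$|r|\geq n+1$, because $\phi(s,r)\leq U_{|r|}$. By (\ref{ext}) we may
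replace $r$ by its initial segment of length $n+1$, which is then
related to $s$. For $n=0$ we are done. For $n\geq1$ we have
$W\wedge\phi(s,r)\nleq U_{n-1}$, whereas
$W\wedge\phi(s,r)\leq U_{|t'\wedge r|}$ by (\ref{fun}). So
$|t'\wedge r|=n$, and $r$ is a child of $t'$.
\end{proof}

\begin{theorem}\label{wide}
If $\E$ is not linear, then $\Psi$ is not narrow.
\end{theorem}

\begin{proof}
Choose an object $B$ and a non-empty family $(A_i)_{i<\nu}$ in
$\Sub(B)$, with join $A$, such that
$$K=\textstyle\bigvee_i(A\imp A_i)\neq B,$$
and with the cardinal $\nu$ least possible. Note that
$(A\imp A')\wedge(A'\imp A_i)\leq(A\imp A_i)$. So the law still fails
for the family of joins of any collection of non-empty subfamilies of
size less than $\nu$ which exhausts the given one. It follows that
$\nu$ is either $2$ or infinite. In the latter case we may replace
$A_i$ by $\bigvee_{j\leq i}A_j$, and so assume that the family is
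increasing.

Let $X$ consist of three copies of $B$ glued along $A$: it is the
patching on $\{0,1,2\}$ with value $B$ on the diagonal and $A$
elsewhere. The patchings below have $e(t,t)=B$ and $e(s,t)\leq A$ for
$s\neq t$, so every \emph{colouring} $T\to\{0,1,2\}$ induces an arrow
$Y_e\to X$. Note that $A\leq K$. By (\ref{tot}) and (\ref{over}), the
matrix $\phi$ of an arrow over $X$ has these two properties:
\begin{itemize}
\item[(a)] for every $O\nleq K$ and every $t$, there is $t'$ with
$O\wedge\phi(t,t')\nleq K$;
\item[(b)] if $\phi(t,t')\nleq K$, then $t$ and $t'$ have the same
colour.
\end{itemize}
Let $\kappa\geq|\Sub(B)|$ be infinite, so that $\nu\leq\kappa$. We
find antichains in $\Psi(X)$ of arbitrarily large size $\lambda$.

\medskip\noindent
\emph{First case: $\nu=2$.} Put $U=A_0\wedge A_1$. Then
$K=(A_0\imp U)\vee(A_1\imp U)$, so $O\nleq K$ implies
$O\wedge A_i\nleq U$ for $i=0,1$.

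Let $\lambda>\kappa$ be regular. For each $\delta<\lambda$ of
cofinality $\omega$ choose a cofinal subset $L_\delta$ of $\delta$ of
order type $\omega$. For a set $S$ of such ordinals, let $T_S$ consist
of the triples
$$(a,a;0)\ \text{ for }a<\lambda,\qquad
(a,b;1)\ \text{ for }b<a<\lambda,\qquad
(\delta,b;2)\ \text{ for }\delta\in S,\ b\in L_\delta.$$
The last entry of $t=(t_0,t_1;k)$ is its colour. For $s\neq t$ put
$e(s,t)=U\vee\bigvee\{A_i\mid s_i=t_i\}$. That gives a patching and an
arrow $p_S$ from it to $X$.

Suppose $p_S\leq p_{S'}$ by an arrow with matrix $\phi$. Say that
$t\mapsto t'$ \emph{on} $O$ if $O\leq\phi(t,t')$ and $O\nleq K$. If
$s\mapsto s'$ and $t\mapsto t'$ on $O$, and $s_i=t_i$, then
$s'_i=t'_i$. For otherwise (\ref{fun}) gives
$O\wedge A_i\leq A_{1-i}$, and so $O\wedge A_i\leq U$. Abbreviate
$(a,a;0)$ to $a$. Using (a) and (b) to shrink $O$, we deduce:
\begin{equation}\label{hom}
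\text{if $a\mapsto a'$ and $b\mapsto b'$ on $O$, and $(a,b;k)\in T_S$,
then $(a',b';k)\in T_{S'}$.}
\end{equation}
By induction on $a$, if $a\mapsto a'$ on some $O$, then $a\leq a'$.
Indeed, given $b<a$, shrink $O$ so that $b\mapsto b'$ on it. Then
$b\leq b'<a'$ by the inductive hypothesis and (\ref{hom}).

For distinct $b'$ and $b''$ one has
$\phi(b,b')\wedge\phi(b,b'')\leq K$, by (\ref{fun}). So each $b$ has
at most $\kappa$ values $b'$ with $\phi(b,b')\nleq K$. Hence the
ordinals $\delta<\lambda$ such that all the values of all $b<\delta$
are below $\delta$ form a closed unbounded set $C$. Let
$\delta\in S\cap C$, and let $\delta\mapsto\delta'$ on $O$. Given $n$,
shrink $O$ so that each of the first $n$ elements of $L_\delta$ has a
value on it. By (\ref{hom}), $\delta'\in S'$ and those values are $n$
distinct elements of $L_{\delta'}$. They are all below $\delta$. Thus
$L_{\delta'}\cap\delta$ is infinite, so $\delta'\leq\delta$, and
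therefore $\delta'=\delta$.

We have shown that $S\cap C\subseteq S'$. The ordinals of cofinality
$\omega$ below $\lambda$ can be split into $\lambda$ disjoint
stationary sets, see \cite{Je}, and these give $\lambda$ pairwise
incomparable weak subobjects.

\medskip\noindent
\emph{Second case: $\nu$ is infinite.} Let $\lambda$ be infinite with
$\lambda^\kappa=\lambda$, and let $T$ be the set of functions
$\nu\to\lambda$. For $g\neq h$ put $e(g,h)=A_i$, where $i$ is least
with $g(i)\neq h(i)$, and let $Y$ be the patching. The restriction of
$\sigma_g$ to $A_i$ depends only on $g\rs i$, and we write it
$\sigma_{g\rs i}$. A partial section of $Y\to B$ is the union of at
most $\kappa$ restrictions of sections $\sigma_g$, so there are at
most $\lambda$ partial sections. Fix an injective coding
$\code{\xi,\eta,y}<\lambda$ of the triples with $\xi,\eta<\lambda$ and
$y$ a partial section.

Say that $g\in T$ \emph{predicts} $h\in T$ if there are $\xi\neq\eta$,
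partial sections $y_i:A_i\to Y$ for $i<\nu$, and a subobject
$O\nleq K$ such that, for every $i<\nu$,
$$g(i)=\code{\xi,\eta,y_i}\qquad\text{and}\qquad
y_i=\sigma_h\ \text{ on }O\wedge A_i.$$
Here $\xi$, $\eta$ and the $y_i$ are determined by $g$. For each $g$
which predicts something, choose one prediction $g^*$ and draw an edge
from $(\xi,g)$ to $(\eta,g^*)$. The resulting graph on
$\lambda\times T$ has no loops and at most one edge out of each
vertex. So every non-empty finite subgraph has a vertex of degree at
most $2$, and by induction finite subgraphs are $3$-colourable. By
compactness there is a colouring $c:\lambda\times T\to\{0,1,2\}$ which
gives different colours to the ends of each edge. Let $p_\xi:Y\to X$
be induced by $c(\xi,-)$.

Suppose $p_\xi=p_\eta f$ with $\xi\neq\eta$, and let $\phi$ be the
matrix of $f$. Define $g\in T$ by the recursion
$$g(i)=\code{\xi,\eta,f\sigma_{g\rs i}}.$$
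By (a) there is $h$ with $\phi(g,h)\nleq K$, and $g$ predicts it. So
$g^*$ is defined, and there is $O\nleq K$ such that
$f\sigma_g=\sigma_{g^*}$ on $O\wedge A$. By (a) again, choose $h$ with
$O'=O\wedge\phi(g,h)\nleq K$. Then $O'\wedge A\leq e(g^*,h)$. If
$h\neq g^*$, this gives $O'\leq(A\imp A_i)\leq K$ for some $i$. So
$h=g^*$, and (b) gives $c(\xi,g)=c(\eta,g^*)$, against the choice of
$c$. Hence the $p_\xi$ are pairwise incomparable.
\end{proof}

\section{The size of the exact completion}

\begin{theorem}\label{main}
For a Grothendieck topos $\E$ the following are equivalent:
\begin{enumerate}
\item the exact completion $\E\ex$ is well-powered;
\item every object of $\E$ has only a set of weak subobjects;
\item $\E$ is linear and shallow;
\item $\E$ is unibranch and shallow.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by \ref{wp}. Assume (ii). Then
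$\E$ is linear by \ref{wide}. It is also shallow, for otherwise
\ref{deep}, applied to the trees $D_\alpha$, embeds the ordinals in
some $\Psi(X)$. Condition (iii) implies (iv) by \ref{linuni}. And (iv)
implies (ii) by \ref{dec}(i), \ref{label} and \ref{few}.
\end{proof}

\begin{theorem}\label{width}
A Grothendieck topos $\E$ falls under exactly one of the following
cases.
\begin{enumerate}
\item $\E$ is linear and shallow. Then $\Psi$ is small.
\item $\E$ is linear and not shallow. Then some $\Psi(X)$ contains a
copy of the ordinals, and $\Psi$ is narrow if and only if {\rm(E)}
holds.
\item $\E$ is not linear. Then $\Psi$ is not narrow.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the equivalence in (ii) is left. By \ref{dec}(ii) and
\ref{label}, an antichain in $\Psi(X)$ gives an antichain of
$\Lambda_X$-trees of the same size. By \ref{deep}, for each $\Lambda$
there is an $X$ such that every antichain of $\Lambda$-trees gives one
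in $\Psi(X)$. Now apply \ref{erdos}.
\end{proof}

We spell out \ref{main} for two familiar kinds of toposes. For
monoids, (ii) below amounts to Isbell's condition~A, see \cite{Is}.

\begin{cor}\label{presh}
The exact completion of the topos of presheaves on a small category
$\C$ is well-powered if and only if
\begin{enumerate}
\item of any two arrows of $\C$ with the same codomain, one factors
through the other;
\item for every sequence of arrows $f_n:c_n\to c_{n+1}$, $n<\omega$,
there are $m<k$ and $g:c_{m+1}\to c_m$ such that $uf_mg=u$, where
$u:c_{m+1}\to c_k$ is the composite along the sequence.
\end{enumerate}
\end{cor}

\begin{proof}
Write $\gen{x}$ for the subpresheaf generated by an element $x$.
Condition (ii) says that no presheaf contains an infinite chain
$\gen{x_0}<\gen{x_1}<\cdots$. Indeed, in such a chain
$x_n=x_{n+1}f_n$ for some $f_n$, and the equation in (ii) would give
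$x_{m+1}=x_mg$. Conversely, a sequence which violates (ii) gives such
a chain in the colimit of the corresponding representables.

An element $x$ is in $A\imp A_i$, for $A_i\leq A$, exactly when $A$
and $A_i$ pull back along $x$ to the same sieve. So the topos is
linear if and only if every non-empty set of sieves on an object has a
largest member. That implies (i). It also follows from (i) and (ii),
since together they make every non-empty sieve principal.

It remains to see that, under (i), the topos is shallow if and only if
(ii) holds. A strictly increasing chain $U_n=\gen{x_n}$ is deep: for
$W$ as in (\ref{step}), the element $x_{n+1}$ is neither in $U_n$ nor
in $W\imp U_{n-1}$. Conversely, given a deep chain, choose $x_1$ in
$U_1\setminus U_0$. Applying (\ref{step}) to $W=\gen{x_n}$, choose
recursively $x_{n+1}$ in $U_{n+1}\setminus U_n$ and $y_n$ in
$(\gen{x_n}\wedge\gen{x_{n+1}})\setminus U_{n-1}$. Both $y_n$ and
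$y_{n+1}$ are in $\gen{x_{n+1}}$, and only the first is in $U_n$. So
$\gen{y_n}<\gen{y_{n+1}}$ by (i).
\end{proof}

\begin{cor}\label{space}
The exact completion of the topos of sheaves on a topological space
$S$ is well-powered if and only if
\begin{enumerate}
\item every closed subspace of $S$ is a topological sum of irreducible
spaces;
\item there is no infinite strictly decreasing sequence of irreducible
closed subsets of $S$.
\end{enumerate}
\end{cor}

\begin{proof}
The frame of a space $Z$ is unibranch when, in each closed subspace
$F$, taking the interior of the closure preserves unions of open sets.
That holds if $F$ is a sum of irreducible spaces, as the operator
takes an open set to the union of the summands it meets. Conversely,
if it holds, the regular open sets of $F$ are closed under unions. So
they are clopen, and they form a complete field of sets, whose atoms
are irreducible and partition $F$. Being unibranch is a local
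property, so it passes from $S$ to all its \'etale spaces. Thus (i)
says that the topos is unibranch.

Let $Z$ be a space whose frame is unibranch. If $(C_n)$ is a strictly
decreasing sequence of irreducible closed sets, their complements
$U_n$ form a deep chain, since $(W\imp U_{n-1})=U_{n-1}$ whenever
$W\nleq U_{n-1}$. Conversely, given a deep chain, choose a summand
$C_1$ of $Z\setminus U_0$ which meets $U_1$. Suppose $C_n$ is a
summand of $Z\setminus U_{n-1}$ which meets $U_n$. By (\ref{step}) for
$W=U_{n-1}\cup(C_n\cap U_n)$, it has a point in
$U_{n+1}\setminus U_n$. The summand $C_{n+1}$ of $Z\setminus U_n$
through that point is irreducible, hence contained in $C_n$, and it
differs from $C_n$ as it misses $U_n$.

Finally, let $\pi:Z\to S$ be \'etale, and let $C'\subsetneq C$ be
irreducible closed sets in $Z$. Choose an open set $O$ which meets
$C'$ and on which $\pi$ is injective. The closures of $\pi C$ and
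$\pi C'$ meet $\pi O$ in $\pi(C\cap O)$ and $\pi(C'\cap O)$, which are
different. So a strictly decreasing sequence in $Z$ gives one in $S$.
Thus, under (i), condition (ii) says that the topos is shallow.
\end{proof}

The trees $D_\alpha$ can also be used in the toposes built from a
realizability tripos, see \cite{HJP,vO}, although patchings are not
available there.

\begin{prop}\label{real}
The exact completion of the realizability topos on a non-trivial
partial combinatory algebra is not well-powered.
\end{prop}

\begin{proof}
The algebra has distinct numerals $\overline{n}$, on which addition is
representable. For a tree $T$ with graph distance $d$, put
$\rho(s,t)=\{\overline{n}\mid d(s,t)\leq n\}$. This is symmetric and
transitive in the tripos, so it defines an object $Y_T$. Let $X$ be
the object defined in the same way by the usual distance on $\omega$.
The function $t\mapsto|t|$ induces $p_T:Y_T\to X$.

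Let $\alpha$ be a limit ordinal, and let $\phi$ be a functional
relation which represents an arrow $Y_{D_\alpha}\to Y_{D_\beta}$ over
$X$. Applying a realizer of totality to $\overline{0}$ gives a single
element $a$ and a function $g:D_\alpha\to D_\beta$ with
$a\in\phi(t,gt)$ for every $t$. The entailments
$$\rho(s,t)\wedge\phi(s,s')\wedge\phi(t,t')\vdash\rho(s',t'),
\qquad\phi(t,t')\vdash\rho(|t|,|t'|)$$
are realized uniformly. Apply their realizers to $(\overline{1},a,a)$
and to $a$ respectively. We obtain $m\geq1$ such that $d(gs,gt)\leq m$
for all adjacent $s$ and $t$, and $|gt|\geq|t|-m$ for all $t$. For
$|t|\geq2m$, let $h(t)$ be the initial segment of $gt$ of length
$|t|-2m$. Then $h$ takes children to children, so it does not decrease
ranks. The nodes of length $2m$ in $D_\alpha$ have ranks cofinal in
$\alpha$, hence $\alpha\leq\beta$. So distinct limit ordinals give
distinct weak subobjects of $X$, and \ref{wp} applies.
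\end{proof}

\begin{exms}
Every Boolean Grothendieck topos is linear and shallow. So are the
Sierpi\'nski topos and the topos of sequences of sets
$X_0\to X_1\to\cdots$, by \ref{presh}. The exact completions of those
two are well-powered, but they are not toposes, by \cite{Me1}. For a
finite category condition \ref{presh}(ii) is automatic. By
\ref{space}, sheaves on the Zariski spectrum of $\mathbb{Z}$ have a
well-powered exact completion, while sheaves on a Hausdorff space have
one only if the space is discrete.

Directed graphs and simplicial sets violate \ref{presh}(i), so they
fall under \ref{width}(iii).

The topos of trees, that is, of presheaves on $\omega$, and the topos
of sets with an endofunction are linear, and they violate
\ref{presh}(ii). For either of them, the statement that each object
has a bound on its antichains of weak subobjects is therefore
equivalent to the existence of a proper class of $\omega$-Erd\H{o}s
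cardinals.
\end{exms}

\end{document}
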